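# Universal thermal crossover functions of the transverse-field Ising chain with quenched disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study equal-time spin correlations of the Ising chain with random bonds and transverse fields, at temperature $T>0$ near its quantum critical point. For weak disorder, we prove that the decay rates of all positive moments of the correlator are given by a universal crossover function. Without disorder, it reduces to Sachdev's function for the correlation length. In the opposite, infinite-randomness limit we determine it in closed form, with an error bound, and show that the same form holds as $T\to0$ for bounded disorder of any strength. This proves Fisher's prediction for the thermal correlation length of the averaged correlator, and extends it to a family of functions joining the averaged and typical lengths.

## I. INTRODUCTION

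Near a quantum critical point, the way temperature limits correlations is expected to follow universal crossover functions. For the pure Ising chain in a transverse field, Sachdev [1] found these functions for the correlation length and amplitude of the equal-time spin correlator. He started from McCoy's Toeplitz determinant computation [2] and continued analytically in the coupling. Later work supplied finite-volume form factors [3] and the decay of time-dependent correlations [4,5]. All of this relies on translation invariance. Disorder is relevant at this critical point, however, so any amount of it invalidates the pure crossover functions at low enough $T$.

Less is known with disorder. McCoy and Wu [6] expressed the free energy of the equivalent layered classical model through Lyapunov exponents of random $2\times2$ matrices. Such exponents were later used to study typical correlations [7] and, numerically, their moments [8]. Fisher's renormalization group [9] predicts that the averaged correlator has a correlation length of order $\ln^2(1/T)$ at criticality, and predicts the crossovers on either side. Ref. [10] is a recent numerical test.

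The closest rigorous results treat a single product of these matrices. They cover the weak-disorder limit of its Lyapunov exponent [11], the critical behavior of that exponent [12], and Fisher's picture of the associated classical random-field chain [13]. They describe typical samples. The averaged spin correlator is instead controlled by exponentially rare samples, and it involves all Matsubara frequencies together. We know of no earlier proof of Fisher's thermal prediction, or of a crossover function connecting it to the pure one.

We prove two results.

(*i*) For weak disorder, the decay rate of the $q$-th moment of the correlator is a universal function $F(s,w;q)$ of a scaled mass $s$ and a scaled disorder strength $w$. Sachdev's correlation length is the case $w=0$. The typical rate is explicit for every $w$, and an exact reflection formula relates the two sides of the transition for every $q$.

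(*ii*) For large $w$, all these rates follow from one elementary equation, with relative error $O(\ln\ln w/\ln w)$. Here the disorder need not be weak. Fisher's result is one limit of this equation, and the typical correlation length is another.

Our method replaces the Toeplitz determinant by a product over the singular values of a bidiagonal matrix. We bound this product above and below, sample by sample, using the rises of the random walk with steps $\ln(h_k/J_k)$. These bounds are sharp enough to survive averaging over rare samples. The role of this walk is well known [9,14], and related reflected walks appear in Refs. [12,13].

Section II states the results and Section III discusses their scope. Appendix A derives the product formula. Appendices B and C prove (*i*) and (*ii*).

## II. ISING CHAIN WITH RANDOM COUPLINGS

With $\hbar=k_B=1$, the Hamiltonian is
$$
H=-\sum_k\left(J_k\,\sigma^z_{k-1}\sigma^z_k+h_k\,\sigma^x_k\right).\tag{1}
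$$
The pairs $(J_k,h_k)$ are independent, identically distributed, and bounded away from $0$ and $\infty$. Let $\eta_k=\ln(h_k/J_k)$ have mean $\mu$ and variance $v$. The critical point is $\mu=0$, and $\mu<0$ is the ordered side.

Let $C_n=\langle\sigma^z_0\sigma^z_n\rangle$ be the thermal correlator of the infinite chain, and let $\mathbb E$ denote the disorder average. For $q>0$ define
$$
\lambda_q=-\lim_{n\to\infty}\frac1n\ln\mathbb E\,C_n^{\,q},\qquad
\lambda_{\rm typ}=-\lim_{n\to\infty}\frac1n\ln C_n .\tag{2}
$$
Both limits exist, the second almost surely, and $\lambda_q/q$ increases to $\lambda_{\rm typ}$ as $q\searrow0$ (Appendix A). The averaged and typical correlation lengths are $\xi_{\rm av}=1/\lambda_1$ and $\xi_{\rm typ}=1/\lambda_{\rm typ}$.

With $\Omega$ a reference value of the couplings, the scaling variables are
$$
\epsilon=\frac{T}{2\Omega},\qquad s=-\frac{\mu}{\epsilon},\qquad w=\frac v\epsilon .\tag{3}
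$$
In the pure chain, $\epsilon$ is the lattice spacing in units of $c/T$, and $s$ becomes the variable $mc^2/T$ of Ref. [1]. The correlation length found there is $\xi^{-1}=\epsilon f_I(s)$, with
$$
f_I(s)=\max(0,-s)+\frac1\pi\int_{|s|}^\infty\frac{\sqrt{E^2-s^2}}{\sinh E}\,dE .\tag{4}
$$

### A. Weak disorder

Take any sequence of temperatures and distributions along which $\epsilon\to0$, while $s$ and $w$ tend to finite limits, denoted by the same letters. Assume $|\ln(J_k/\Omega)|$ and $|\ln(h_k/\Omega)|$ are at most $b\sqrt\epsilon$, with $b$ fixed. Then, for every $q>0$,
$$
\lambda_q/\epsilon\to F(s,w;q),\qquad \lambda_{\rm typ}/\epsilon\to f(s,w)=\lim_{q\searrow0}F(s,w;q)/q .\tag{5}
$$
The limits depend on no other feature of the distributions.

To specify $F$, let $V(x)=-sx+\sqrt w\,W(x)$, with $W$ a standard Brownian motion. Let $1/E_j$ be the singular values of the operator
$$
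(\mathcal R\psi)(x)=\int_0^x e^{V(x)-V(x')}\psi(x')\,dx'\quad\text{on }L^2(0,\ell).\tag{6}
$$
The $E_j$ are the energies, in units of $T$, of a Majorana fermion with a white-noise mass. Then
$$
F(s,w;q)=-\lim_{\ell\to\infty}\frac1\ell\ln\mathbb E\prod_j\tanh^q\frac{E_j}2 .\tag{7}
$$

The typical rate is explicit. For any $0<c_0<\pi$,
$$
f(s,w)=\frac1{2\pi i}\int_{c_0-i\infty}^{c_0+i\infty}\frac{\mathcal L(\omega)}{\sin\omega}\,d\omega,\qquad
\mathcal L(\omega)=\omega\,\frac{K_{s/w-1}(\omega/w)}{K_{s/w}(\omega/w)} .\tag{8}
$$
Here $K_\nu$ is the modified Bessel function, and $\mathcal L$ is the Lyapunov exponent of Refs. [6,11]. At $w=0$ it is replaced by $\sqrt{s^2+\omega^2}-s$, and
$$
F(s,0;q)=q\,f(s,0)=q\,f_I(s).\tag{9}
$$
The function $f(s,w)$ is real analytic in $s$ for every $w\ge0$. Thus the analyticity used in Ref. [1] survives disorder for the typical correlation length.

For all $s$, $w$ and $q$ we also have
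$$
F(s,w;q)=F(-s-qw,\,w;\,q)-qs-\tfrac12q^2w .\tag{10}
$$
At $w=0$ this is the relation $f_I(-s)=f_I(s)+s$, which accounts for the first term in (4). Disorder moves the center of the reflection to $s=-qw/2$, a different point for each moment.

### B. Infinite randomness

For $v>0$ put
$$
\Gamma=\ln w=\ln\frac{2\Omega v}{T},\qquad \delta=\frac\mu v=-\frac sw .\tag{11}
$$
For real $y$ and $0<p\le\infty$, define $\Lambda(y,p)$ as the unique solution of
$$
\boxed{\ \int_0^p\frac{du}{u^2-2yu+\Lambda}=1\ }\tag{12}
$$
for which the denominator is positive on the range of integration.

Our main result is as follows. Fix $b,y_0>0$. Suppose that $v\le b$, and that $|\ln(J_k/\Omega)|$ and $|\ln(h_k/\Omega)|$ are at most $b\sqrt v$. Then, for all sufficiently large $\Gamma$, all $|\delta|\Gamma\le y_0$ and all $0<q\le\Gamma$,
$$
\boxed{\ \lambda_q=\frac{v}{2\Gamma^2}\,\Lambda(\delta\Gamma,\,q\Gamma)\left[1+O\!\left(\frac{\ln\Gamma}{\Gamma}\right)\right].\ }\tag{13}
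$$
The threshold for $\Gamma$ and the implied constant depend only on $b$ and $y_0$. Every distribution allowed in (1) with $v>0$ satisfies the conditions involving $b$, for some $b$. We note three consequences.

(*i*) *Averaged correlator.* Since $\Lambda(y,p)=\Lambda(y,\infty)[1+O(1/p)]$ for large $p$,
$$
\xi_{\rm av}^{-1}=\frac{v}{2\Gamma^2}\,(y^2+z^2)\left[1+O\!\left(\frac{\ln\Gamma}\Gamma\right)\right],\qquad z\cot z=-y,\qquad y=\delta\Gamma .\tag{14}
$$
Here $z\in[0,\pi)$ for $y\ge-1$, and $z$ is imaginary for $y<-1$. This is the crossover predicted by Fisher [9], whose unit of length is $2/v$. The function $y^2+z^2$ behaves as $y^2+\pi^2$ for $y\to+\infty$ and as $4y^2e^{-2|y|}$ for $y\to-\infty$.

(*ii*) *Typical correlator.* Dividing (13) by $q$ and letting $q\searrow0$ gives
$$
\xi_{\rm typ}^{-1}=\frac v\Gamma\,\frac{y}{1-e^{-2y}}\left[1+O\!\left(\frac{\ln\Gamma}\Gamma\right)\right].\tag{15}
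$$
At the critical point, therefore, as $T\to0$,
$$
\xi_{\rm av}\sim\frac{8}{\pi^2v}\ln^2\frac1T,\qquad \xi_{\rm typ}\sim\frac2v\ln\frac1T .\tag{16}
$$
The change from one behavior to the other occurs at $q\sim1/\Gamma$, and (13) describes all of it.

(*iii*) *Matching to the pure chain.* Because (13) is uniform as $v\to0$, we may apply it to $J_k=\Omega$ and $\eta_k=-s\epsilon\pm\sqrt{w\epsilon}$, with equally likely signs. Letting $\epsilon\to0$ gives, for $w\to\infty$ with $s\ln w/w$ bounded and $q\le\ln w$,
$$
F(s,w;q)=\frac{w}{2\ln^2w}\,\Lambda\!\left(-\frac{s\ln w}{w},\,q\ln w\right)\left[1+O\!\left(\frac{\ln\ln w}{\ln w}\right)\right].\tag{17}
$$
The single function $F(s,w;1)$ thus has Sachdev's crossover at $w=0$ and Fisher's at $w\to\infty$.

## III. DISCUSSION

Equation (12) has a simple interpretation. A rise of the walk $\sum\eta_k$ by more than $\Gamma$ produces a fermion level far below $T$. This reduces the correlator by the exponential of the excess height. After rescaling, the walk diffuses in a unit interval, is reflected at the bottom, and is absorbed at the top with strength $p=q\Gamma$. The function $\Lambda$ is the lowest eigenvalue of this problem. Fixed moments see a perfectly absorbing wall, while the typical correlator measures the mean flux into a reflecting one.

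At intermediate $w$ and $q>0$, we have proved existence, universality and the symmetry (10) for $F$, but have no closed form. We have not generalized the amplitude function of Ref. [1], and we have not treated dynamics. The proofs assume independent pairs with bounded logarithms, which excludes distributions that extend down to zero coupling.

## APPENDIX A: A PRODUCT FORMULA FOR THE CORRELATOR

Let $D_n$ be the value of $C_n$ when $h_0$ and $h_n$ are set to zero.

The Trotter formula maps (1) to a classical ferromagnet whose imaginary-time couplings decrease with $h_k$. By Griffiths' inequalities [15], $C_n$ is nonnegative, nondecreasing in each $J_k$, and nonincreasing in each $h_k$. This gives the infinite-volume limit with free ends, and also $C_n\le D_n$.

In the $\sigma^x$ basis, both ${\rm Tr}\,e^{-H/T}$ and ${\rm Tr}\,\sigma^z_0\sigma^z_ne^{-H/T}$ are sums of nonnegative path weights. Removing the two fields changes each weight by a factor between $e^{\pm(h_0+h_n)/T}$. Hence
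$$
e^{-2(h_0+h_n)/T}D_n\le C_n\le D_n ,\tag{A1}
$$
and we may replace $C_n$ by $D_n$ in (2).

When $h_0=h_n=0$, the spins at $0$ and $n$ are conserved. By spin-flip symmetry, the rest of the chain contributes a factor independent of their values. In the bond variables $\tau^z_k=\sigma^z_{k-1}\sigma^z_k$, the segment has Hamiltonian
$$
-\sum_{k=1}^nJ_k\tau^z_k-\sum_{k=1}^{n-1}h_k\tau^x_k\tau^x_{k+1},
$$
and $\sigma_0^z\sigma_n^z=\prod_k\tau^z_k$.

The Jordan–Wigner transformation [16] turns this into $n$ free fermions with energies $2e_j$. The $e_j$ are the singular values of the $n\times n$ bidiagonal matrix
$$
B_{kk}=J_k,\qquad B_{k+1,k}=-h_k .
$$
Up to a sign, $\prod_k\tau_k^z$ is the fermion parity. Since $D_n\ge0$ and $\prod_je_j=\prod_kJ_k$,
$$
D_n=\prod_{j=1}^n\tanh\frac{e_j}T=\prod_{k=1}^nJ_k\;\prod_{j=1}^n\frac{\tanh(e_j/T)}{e_j}.\tag{A2}
$$

Write $D(I)$ for this quantity on any interval $I$ of bonds. It depends only on the pairs with $k\in I$. For adjacent intervals, turning off the field between them gives $D(I\cup I')\le D(I)D(I')$.

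Thus $\Phi_n(q)=-\ln\mathbb ED_n^q$ is superadditive, and by (A2) it grows at most linearly. Fekete's lemma and Kingman's theorem give the limits (2), with
$$
\lambda_q=\sup_n\frac{\Phi_n(q)}n,\qquad\lambda_{\rm typ}=\sup_n\frac{\mathbb E(-\ln D_n)}n .\tag{A3}
$$
As $q\searrow0$, $\Phi_n(q)/q$ increases to $\mathbb E(-\ln D_n)$. Exchanging suprema shows that $\lambda_q/q$ increases to $\lambda_{\rm typ}$.

Next put $S(I)=\sum_{k\in I}\eta_k$. The matrix $R=TB^{-1}$ is lower triangular, with singular values $\kappa_j=T/e_j$. For $I=[k,l]$ we write
$$
R_I=R_{lk}=T\,\frac{h_k\cdots h_{l-1}}{J_k\cdots J_l}=\frac T{h_l}\,e^{S(I)} .\tag{A4}
$$
From $\max(1,1/x)\le\coth x\le\sqrt{1+x^{-2}}$ we obtain
$$
\prod_j\max(1,\kappa_j)\le \frac1{D_n}\le Z_n^{1/2},\qquad Z_n=\det(1+R^{\mathsf T}R).\tag{A5}
$$

The matrix $R$ is a diagonal rescaling of the lower triangular matrix of ones. A minor of the latter, with ordered rows $l_i$ and columns $k_i$, equals $1$ if $k_1\le l_1<k_2\le l_2<\cdots$, and vanishes otherwise. The Cauchy–Binet formula therefore gives
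$$
Z_n=\sum_{\mathcal I}\prod_{I\in\mathcal I}R_I^2 .\tag{A6}
$$
The sum runs over families $\mathcal I$ of disjoint intervals in $[1,n]$, including the empty family. It has the form of the partition function of a random-field Ising chain [17].

Finally, we shall use interlacing. If two square matrices differ by rank one, their singular-value counting functions differ by at most one. For a $C^1$ function $\zeta$, it follows that
$$
\Big|\sum_j\zeta(e_j)-\sum_j\zeta(e'_j)\Big|\le\int|\zeta'|,\tag{A7}
$$
where the integral is over any interval containing both sets of singular values.

## APPENDIX B: DERIVATION OF THE WEAK-DISORDER CROSSOVER FUNCTIONS

Constants in this appendix are uniform as $\epsilon\to0$. The *oscillation* of a window of sites is the maximum of $|S(I)|$ over intervals $I$ in it. By Hoeffding's maximal inequality, a window of $O(1/\epsilon)$ sites has an oscillation with uniformly bounded exponential moments of every order.

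### 1. Fixed length

Take $n=\lfloor\ell/\epsilon\rfloor$. By Donsker's theorem and the Skorokhod representation, we may suppose that $S([1,\lfloor x/\epsilon\rfloor])\to V(x)$ uniformly on $[0,\ell]$.

Identify $\mathbb R^n$ with step functions on cells of width $\epsilon$. Then $R$ has integral kernel $R_{lk}/\epsilon$. By (A4), it converges to $2\mathcal R$ in Hilbert–Schmidt norm.

The function $\varphi(\kappa)=\ln\coth(1/\kappa)$ satisfies $0\le\varphi'(\kappa)\le\frac32\kappa$. By Mirsky's inequality $\sum_j(\kappa_j-\kappa_j')^2\le\|R-R'\|_{\rm HS}^2$, the sum $\sum_j\varphi(\kappa_j)$ is continuous in that norm. Hence, in distribution,
$$
D_n\to\mathcal D_\ell=\prod_j\tanh(E_j/2).
$$
It follows that
$$
\Phi_n(q)\to\Phi(\ell)=-\ln\mathbb E\mathcal D_\ell^q<\infty .
$$
Also $\mathbb E\ln D_n\to\mathbb E\ln\mathcal D_\ell$, because $0\le-\ln D_n\le\frac12\|R\|_{\rm HS}^2$ is bounded in mean square.

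### 2. Exchange of limits

Let $m=\lceil1/\epsilon\rceil$. Let $I=[1,n]$ and $I'$ be adjacent intervals, each with at least $m$ sites. Let $o$ and $o'$ be the oscillations of the last $m$ sites of $I$ and the first $m$ sites of $I'$. We claim that
$$
D(I\cup I')\ge c\,e^{-o-o'}D(I)D(I').\tag{B1}
$$

Let $Y_j=Z_j-Z_{j-1}$ be the part of the sum (A6) for $Z_j$ in which an interval ends at $j$. That interval is either a single site or extends one ending at $j-1$, so
$$
Y_j=(h_{j-1}/J_j)^2\,Y_{j-1}+(T/J_j)^2Z_{j-1}.
$$
Iterating from any of the last $m$ sites $j$ gives $Y_n\le Ce^{2o}(Y_j+m\epsilon^2Z_n)$. Average over these $j$ and use $\sum_jY_j\le Z_n$. The result is
$$
Y_n\le C\epsilon\,e^{2o}Z(I).
$$
Let $Y'$ be the part of $Z(I')$ in which an interval starts at the first site. The mirror-image argument gives $Y'\le C\epsilon\,e^{2o'}Z(I')$.

A family in $I\cup I'$ has at most one interval crossing the junction. Splitting it there and using (A4), we find
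$$
Z(I\cup I')=Z(I)Z(I')+(h_n/T)^2\,Y_nY'\le Ce^{2o+2o'}Z(I)Z(I').
$$

Now write
$$
-\ln D=\tfrac12\ln Z-\sum_j\zeta(e_j/T),\qquad \zeta(x)=\tfrac12\ln(1+x^{-2})-\ln\coth x .
$$
The function $\zeta$ is smooth at $0$ and has $\zeta'=O(x^{-3})$ at infinity, so $\int_0^\infty|\zeta'|<\infty$. Joining the two intervals changes one entry of $B$. By (A7), it changes $\sum_j\zeta(e_j/T)$ by at most an absolute constant. This proves (B1).

Apply (B1) repeatedly to consecutive blocks of $n=\lfloor\ell/\epsilon\rfloor$ sites, with $\ell\ge2$. We obtain
$$
D(I_1\cup\dots\cup I_N)\ge\prod_{j}\chi_jD(I_j).
$$
Here $\chi_j\le1$ depends only on block $j$, through the oscillations at its two ends. All negative moments of $\chi_j$ are bounded uniformly in $\epsilon$ and $\ell$. The blocks are independent, so $n\lambda_q\le-\ln\mathbb E(\chi D_n)^q$.

For any $\theta>1$, the bound $D_n\le1$ and Hölder's inequality give
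$$
\mathbb ED_n^q\le\mathbb ED_n^{q/\theta}\le\big[\mathbb E(\chi D_n)^q\big]^{1/\theta}\big[\mathbb E\chi^{-q/(\theta-1)}\big]^{1-1/\theta}.
$$
Combining this with (A3),
$$
\Phi_n(q)\le n\lambda_q\le\theta\,\Phi_n(q)+C_{\theta,q}.
$$
Let $\epsilon\to0$, then $\ell\to\infty$, then $\theta\searrow1$. This shows that $\lambda_q/\epsilon$ and $\Phi(\ell)/\ell$ converge to the same finite limit $F=\sup_{\ell\ge2}\Phi(\ell)/\ell$, which is (7).

Averaging the logarithm of the block inequality gives
$$
\mathbb E(-\ln D_n)\le n\lambda_{\rm typ}\le\mathbb E(-\ln D_n)+C .
$$
Hence $\lambda_{\rm typ}/\epsilon$ converges to $f=\lim_\ell\mathbb E(-\ln\mathcal D_\ell)/\ell$, and this limit is also the supremum over $\ell\ge2$. Exchanging the suprema over $\ell$ and $q$ completes (5).

### 3. The typical rate

For $\omega>0$ let $Z(\ell)=\prod_j(1+\omega^2/E_j^2)=\det(1+\omega^2\mathcal R^{\mathsf T}\mathcal R)$. Expanding in minors as in (A6) gives
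$$
Z'=\omega Y,\qquad Y(x)=\omega\int_0^xe^{2V(x)-2V(x')}Z(x')\,dx',\qquad Z(0)=1 .
$$
In Itô form,
$$
dZ=\omega Y\,dx,\qquad dY=[\omega Z+2(w-s)Y]\,dx+2\sqrt w\,Y\,dW .
$$
For $w>0$ this is the system of Theorem 1.1 of Ref. [11], with their parameters $\sigma^2=4w$ and $\alpha=s/w$. That theorem states that, for any nonzero initial data,
$$
\mathcal L_\ell(\omega):=\ell^{-1}\,\mathbb E\ln Z(\ell)\to\mathcal L(\omega),
$$
with $\mathcal L$ as in (8). For $w=0$ the system has constant coefficients, and its growth rate is $\sqrt{s^2+\omega^2}-s$.

We extend this to complex $\omega$. For ${\rm Re}\,\omega\ge c_0>0$ and $x\ge0$,
$$
|1+\omega^2x|\ge\max(1-|\omega|^2x,\;c_0^2x)\ge\frac{1+x}{C|\omega|^2}.
$$
Integrating in $x$ gives $|\ln(1+\omega^2x)|\le C|\omega|^4\ln(1+x)$, and so
$$
|\mathcal L_\ell(\omega)|\le C|\omega|^4\mathcal L_\ell(1).\tag{B2}
$$
For real $\nu$, $K_\nu$ has no zeros in the right half-plane. By Vitali's theorem, $\mathcal L_\ell\to\mathcal L$ throughout that half-plane.

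For $E>0$ and $0<c_0<\pi$ we have
$$
\ln\coth\frac E2=\frac1{2\pi i}\int_{c_0-i\infty}^{c_0+i\infty}\ln\Big(1+\frac{\omega^2}{E^2}\Big)\frac{d\omega}{\sin\omega}.
$$
To check this, move the contour to $\omega=i\tau$. The real part of the logarithm cancels by symmetry, and its imaginary part leaves $\int_E^\infty d\tau/\sinh\tau$.

Now sum over the $E_j$, average, divide by $\ell$, and let $\ell\to\infty$. The bound (B2) justifies each interchange, and we obtain (8).

For $w=0$, move the contour in (8) to the imaginary axis. The half-residue at the origin is $\max(0,-s)$, and the two cuts give the integral in (4). Since $V$ is then deterministic, (9) follows.

For $w>0$, $K_\nu$ is entire in $\nu$, and $K_{\nu-1}/K_\nu\to1$ at the ends of the contour, locally uniformly in $\nu$. The integrand of (8) is therefore analytic near each real $s$, uniformly along the contour. For $w=0$ it is analytic for $|{\rm Im}\,s|<c_0$. This proves that $f$ is analytic in $s$.

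### 4. The reflection formula

Append to $B$ a last row $(0,\dots,0,-h_n)$ and delete its first row. Up to a sign and a reversal of indices, the result is the matrix $B$ of the dual chain $(\tilde J_k,\tilde h_k)=(h_{n+1-k},J_{n+1-k})$.

After a permutation of rows, the two matrices differ by rank one. By (A7) and the second form of (A2), the ratio $D_n/(e^{-S([1,n])}\tilde D_n)$ is bounded above and below, independently of $n$. Therefore
$$
\lambda_q=-\ln\mathbb Ee^{-q\eta}+\tilde\lambda_q ,
$$
where $\tilde\lambda_q$ refers to the dual chain with the law of each pair tilted by $e^{-q\eta}$.

In the weak-disorder limit, $\ln\mathbb Ee^{-q\eta}=\epsilon(qs+q^2w/2)+o(\epsilon)$. Under the tilted law, $\tilde\eta=-\eta$ has mean $-\mu+qv+o(\epsilon)$ and variance $v+o(\epsilon)$. Applying (5) to both chains gives (10).

## APPENDIX C: DERIVATION OF THE INFINITE-RANDOMNESS LIMIT

Constants now depend only on $b$ and $y_0$. Put $d=2b^{3/2}$, which bounds both $|\eta_k|$ and $|\ln(h_k/\Omega)|$. By (A4) and (11),
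$$
2v\,e^{S(I)-\Gamma-d}\le R_I\le2v\,e^{S(I)-\Gamma+d}.\tag{C1}
$$

### 1. Properties of $\Lambda$

The integral in (12) decreases continuously from $\infty$ to $0$ over the allowed range of $\Lambda$, so $\Lambda$ is well defined.

Let $\psi''+2y\psi'+\Lambda\psi=0$, with $\psi(0)=1$ and $\psi'(0)=0$. Then $r=-\psi'/\psi$ obeys $r'=r^2-2yr+\Lambda$, and (12) says that $r$ increases from $0$ to $p$ on $[0,1]$. Since $\psi$ is positive, $\Lambda$ is the lowest eigenvalue for the boundary conditions $\psi'(0)=0$ and $\psi'(1)=-p\psi(1)$:
$$
\Lambda(y,p)=\min_\psi\frac{\int_0^1e^{2yx}\psi'^2\,dx+p\,e^{2y}\psi(1)^2}{\int_0^1e^{2yx}\psi^2\,dx}.
$$
For $p=\infty$ the condition is $\psi(1)=0$, which gives $\Lambda=y^2+z^2$ with $z\cot z=-y$.

The variational formula implies
$$
\left|\ln\frac{\Lambda(y,p)}{\Lambda(y',p')}\right|\le2|y-y'|+\left|\ln\frac p{p'}\right|.\tag{C2}
$$
Since $\sqrt\Lambda\tan\sqrt\Lambda=p$ at $y=0$, it follows that $\Lambda\asymp\min(1,p)$ for bounded $y$.

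Replacing $u^2$ in (12) by $0$ and by $p^2$ gives
$$
0\le\frac{2yp}{1-e^{-2y}}-\Lambda(y,p)\le p^2 .\tag{C3}
$$
For large $p$, extending the integral in (12) to infinity changes its value to $L=1+O(1/p)$. Rescaling $u$ gives $L^2\Lambda(y,p)=\Lambda(Ly,\infty)$. By (C2), $\Lambda(y,p)=\Lambda(y,\infty)[1+O(1/p)]$.

Thus (14) and (15) will follow from (13).

### 2. A reflected walk

For $a>0$ define
$$
U_n(a)=\max_{\mathcal I}\sum_{I\in\mathcal I}\big(S(I)-a\big).
$$
This is the upward truncated variation of the walk [18]. We show that for large $a$ with $|\delta|a\le2y_0$, and for all $q>0$ and $n$,
$$
e^{-n\rho_1}\le\mathbb E\,e^{-qU_n(a)}\le Me^{-n\rho_2},\tag{C4}
$$
where
$$
\rho_{1,2}=\frac v{2a^2}\Lambda(\delta a,qa)\,[1+O(1/a)],\qquad 0\le\ln M\le C\min(qa,\ln a).
$$

*The Markov chain.* Put $X_n=\max_{0\le j\le n}\{U_j+S([j+1,n])\}-U_n$, and let $u=X_{n-1}+\eta_n$. Distinguishing whether or not an interval ends at $n$ gives
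$$
U_n-U_{n-1}=\max(0,u-a),\qquad X_n=\min(a,\max(0,u)),\qquad X_0=U_0=0 .
$$
For a function $\psi$ on $[0,a]$, it follows that
$$
\mathbb E\big[e^{-q(U_n-U_{n-1})}\psi(X_n)\,\big|\,X_{n-1}=x\big]=\mathbb E\,\hat\psi(x+\eta).\tag{C5}
$$
Here $\hat\psi=\psi$ on $[0,a]$, $\hat\psi(u)=\psi(0)$ for $u<0$, and $\hat\psi(u)=e^{-q(u-a)}\psi(a)$ for $u>a$.

*Eigenfunctions of the free walk.* Let $L$ be $a$ or $a+2d$. For $|\delta'-\delta|\le1/a$, set $\alpha=L^{-2}\Lambda(\delta'L,qL)=O(a^{-2})$, and consider
$$
\psi''+2\delta'\psi'+\alpha\psi=0 .\tag{C6}
$$
Let $A_0$ and $A_1$ be the solutions with initial data $(1,0)$ and $(0,1)$. Every solution obeys
$$
\psi(x+\eta)=A_0(\eta)\psi(x)+A_1(\eta)\psi'(x).
$$
Taylor's theorem and the identity $A_0'=-\alpha A_1$ give, for $|\eta|\le d$,
$$
A_1(\eta)=\eta-\delta'\eta^2+O(a^{-2}|\eta|^3),\qquad A_0(\eta)=1-\tfrac12\alpha\eta^2[1+O(1/a)].
$$
Therefore $\mathbb EA_1(\eta)=v[\delta-\delta'+O(a^{-2})]$. By continuity, this vanishes for some $\delta'=\delta+O(a^{-2})$. With that choice, every solution of (C6) satisfies exactly
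$$
\mathbb E\,\psi(x+\eta)=e^{-\rho}\psi(x),\qquad\rho=\tfrac12v\alpha\,[1+O(1/a)].\tag{C7}
$$
By (C2), $\rho$ has the form claimed for $\rho_{1,2}$.

*Lower bound.* Take $L=a$ and $\psi=A_0$. Then $r=-\psi'/\psi$ increases from $0$ to $q$ on $[0,a]$, and $\psi\le1$ on $[-d,a]$.

Beyond $a$, $r$ continues to increase while $\psi>0$. If $\psi$ reaches zero, it stays negative for a distance $d$, because $A_1>0$ on $(0,d]$. Hence $\hat\psi\ge\psi$ on $[-d,a+d]$. Iterating (C5) and (C7) gives
$$
\mathbb Ee^{-qU_n}\ge\mathbb E[e^{-qU_n}\psi(X_n)]\ge e^{-n\rho}.
$$

*Upper bound.* Take $L=a+2d$ and $\psi(x)=A_0(x+d)$. Now $\psi>0$ and $0\le r\le q$ on all of $[-d,a+d]$, so $\hat\psi\le\psi$ there. Iteration gives the upper bound in (C4), with
$$
\ln M=\ln\frac{\psi(0)}{\psi(a)}=\int_0^ar\,dx\le qa .
$$
Also $r'\ge r^2/2$ whenever $r\ge4|\delta'|$. Since $r$ is finite up to $a+d$, this forces $r(x)\le\max\{4|\delta'|,\,2/(a+d-x)\}$. Hence $\ln M\le C\ln a$, which completes (C4).

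### 3. Upper bound on $\lambda_q$

Put $t=v\Gamma^{-4}$ and $a_-=\Gamma-4\ln\Gamma-d-\ln2$. By (C1), $R_I\le t\,e^{S(I)-a_-}$.

A family of disjoint intervals is determined by its sets of left and right endpoints. Therefore $\sum_{\mathcal I}t^{2|\mathcal I|}\le(1+t)^{2n}$. From (A5) and (A6),
$$
-\ln D_n\le U_n(a_-)+nt .
$$
By (C4), $\lambda_q\le\rho_1(a_-)+qt$.

For $q\le\Gamma$, the term $qt$ is at most $O(1/\Gamma)$ times $\rho_1\asymp v\Gamma^{-2}\min(1,q\Gamma)$. By (C2), replacing $a_-$ by $\Gamma$ costs a factor $1+O(\ln\Gamma/\Gamma)$. This proves the upper bound in (13).

### 4. Lower bound on $\lambda_q$

Choose
$$
n=\lceil\Gamma^3/v\rceil,\qquad m=\lceil1/(v\Gamma^2)\rceil,\qquad a_+=\Gamma+2\ln\Gamma+d+2 .
$$
Let $G$ be the event that $|S(I)|\le1$ for every interval in $[1,n]$ with fewer than $m$ sites.

If $m=1$, then $G$ always holds. Otherwise, divide $[1,n]$ into $O(\Gamma^5)$ blocks of at most $m-1$ sites, all but the last of full length. The event $G$ holds if all partial sums from the start of each block have modulus at most $1/4$. In one block, the drift is at most $|\delta|\Gamma^{-2}$, and the sum of the squared bounds on the steps is at most $4b^2\Gamma^{-2}$. Hoeffding's maximal inequality gives, for large $\Gamma$,
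$$
\mathbb P(G^c)\le e^{-c\Gamma^2}.
$$

On $G$, take a family $I_1<\dots<I_N$ attaining $U_n(a_+)$. Each $I_i$ has $S(I_i)\ge a_+>d+2$, so it contains at least $2m$ sites.

Let $\mathbf a_i$ and $\mathbf b_i$ be the normalized indicator vectors of the last and the first $m$ sites of $I_i$. Each of these two sets of vectors is orthonormal. The matrix $(\mathbf a_i^{\mathsf T}R\,\mathbf b_j)$ is triangular, because $R$ is. By (C1) and the definition of $G$, its diagonal entries satisfy
$$
\mathbf a_i^{\mathsf T}R\,\mathbf b_i\ge2mv\,e^{S(I_i)-2-\Gamma-d}\ge e^{S(I_i)-a_+}.
$$
Its determinant is at most the product of the $N$ largest singular values of $R$. By (A5), $D_n\le e^{-U_n(a_+)}$ on $G$. Consequently,
$$
\mathbb ED_n^q\le Me^{-n\rho_2}+e^{-c\Gamma^2}.
$$

Suppose first that $q\ge\Gamma^{-2}$. Then $n\rho_2\asymp\Gamma\min(1,q\Gamma)$ lies between a positive constant and $C\Gamma$. The second term is therefore negligible, and $\ln M/(n\rho_2)=O(\ln\Gamma/\Gamma)$. By (A3),
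$$
\lambda_q\ge\Phi_n(q)/n\ge\rho_2\,[1-O(\ln\Gamma/\Gamma)] .
$$
With (C2), this is the lower bound in (13).

For $q<q_0=\Gamma^{-2}$, use $\lambda_q/q\ge\lambda_{q_0}/q_0$ from Appendix A. By (C3), the ratio $\Lambda(y,p)/p$ varies only by a factor $1+O(1/\Gamma)$ over $0<p\le1/\Gamma$. The lower bound thus extends to all smaller $q$, and (13) is proved.
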